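# Exact density of transmission eigenvalues in disordered wires with time-reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dorokhov-Mello-Pereyra-Kumar equation for the mean density of transmission eigenvalues $T_n$ of a disordered wire with time-reversal symmetry (symmetry index $\beta=1$ or $4$). The solution holds for any number of channels and any length. It is a finite sum of at most twofold integrals of Legendre functions. It gives the exact average of every transport property $A=\sum_n a(T_n)$, for which the theory of weak localization supplies only the first quantum correction. A formula of this kind was known for $\beta=2$, where that correction vanishes. As an application we obtain the conductance of a normal-metal–superconductor junction at all lengths.

---

Interference of time-reversed paths shifts the average conductance of a disordered wire by an amount of order $e^2/h$. This weak localization is the precursor of the strong localization that sets in when the length $L$ exceeds $Nl$, with $N$ the number of channels and $l$ the mean free path. Beenakker [1] showed that the effect has a universal form for every linear statistic $A=\sum_{n=1}^N a(T_n)$ on the transmission eigenvalues. For $l\ll L\ll Nl$ the first quantum correction to $\langle A\rangle$ is

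$$
\delta A=\Big(1-\frac2\beta\Big)\Big(\frac14a(1)+\int_0^\infty\!dx\,\frac{a(\cosh^{-2}x)}{4x^2+\pi^2}\Big). \tag{1}
$$

Here $\beta=2$ if time-reversal symmetry is broken. Otherwise $\beta=1$, or $\beta=4$ for strong spin-orbit scattering. The same correction was found by Macêdo and Chalker, and Nazarov extended it to other geometries [2].

Beyond perturbation theory, much more is known for $\beta=2$ than for the two classes that show weak localization. For $\beta=2$ the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation [3] is a free-fermion problem [4]. Frahm [5] used this to obtain the eigenvalue density for all $N$ and $L$. Rejaei [6] recovered its thick-wire limit from the $\sigma$ model, and Wang and Wolfs [7] have recently analyzed the scaling limits rigorously. For $\beta=1,4$, Caselle [8] expressed the joint distribution as an $N$-fold integral over zonal spherical functions and evaluated it asymptotically. The first two moments of the conductance were computed for $N\to\infty$ at any $L/Nl$ by Zirnbauer and by Mirlin, Müller-Groeling, and Zirnbauer [9], with a correction for $\beta=4$ by Brouwer and Frahm [10]. To our knowledge, no counterpart of Frahm's formula has been given.

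In this paper we compute the density exactly for $\beta=1$ and $4$, *for every $N$ and every $L$*. We use the variables $z_n=2/T_n-1\ge1$, with mean density $\rho(z)$, and a scaled length $\tau$:

$$
\langle A\rangle=\int_1^\infty\!dz\,\rho(z)\,a\Big(\frac{2}{1+z}\Big),\qquad \tau=\frac{2L/l}{\beta N+2-\beta}. \tag{2}
$$

To state the result we associate with three complex degrees $m,n,j$ the quantities

$$
\begin{aligned}
&p=m(m+1),\quad q=n(n+1),\quad r=j(j+1),\quad E=p+q-r,\\
&\Pi_j=[j^2-(m+n+1)^2][j^2-(m-n)^2]=(p-q)^2-j^2(2p+2q+1)+j^4,\\
&\psi(z)=(q+r-p)(z^2-1)P_m'(z)P_j'(z)+rE\,P_m(z)P_j(z),
\end{aligned}\tag{3}
$$

where $P_m$ is the Legendre function. We write $d\mu=k\tanh(\pi k)\,dk$ and $d\mu'=k'\tanh(\pi k')\,dk'$, with $k,k'$ running from $0$ to $\infty$.

For $\beta=1$ we take $m=-\frac12+ik$ and $n=-\frac12+ik'$. The density is

$$
\begin{aligned}
\rho(z)={}&\frac12\int\!dk\,\sinh(\pi k)\tanh(\pi k)\,C_0(k,k)\,e^{p\tau}P_m(z)\\
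&-\frac4\pi\sum_{j=1}^{N-1}(-1)^j(2j+1)\iint\!d\mu\,d\mu'\cosh(\pi k)\,C_j(k,k')\,\frac{e^{E\tau/2}\,\psi(z)}{\Pi_j\Pi_{j+1}},
\end{aligned}\tag{4}
$$

$$
C_j(k,k')=\frac{2^{2N-1}}{\pi}\,\frac{\prod_{\pm,\pm}\Gamma\big(\frac12(N+1\pm ik\pm ik')\big)}{\Gamma(N-j)\,\Gamma(N+j+1)}. \tag{5}
$$

For $\beta=4$ we take $j=-\frac12+ik$. The density is

$$
\rho(z)=-\frac2\pi\sum_{m,n}(-1)^m(2m+1)(2n+1)\int\!d\mu\,\cosh(\pi k)\,C_{mn}(k)\,\frac{e^{-E\tau}\,\psi(z)}{\Pi_j\Pi_{j+1}}, \tag{6}
$$

$$
C_{mn}(k)=\frac{\pi}{2^{4N-1}}\,\frac{|\Gamma(2N+\frac12+ik)|^2}{\prod_{\pm,\pm}\Gamma\big(N+\frac12\pm\frac{2m+1}{4}\pm\frac{2n+1}{4}\big)}. \tag{7}
$$

Here and below, $\sum_{m,n}$ runs over integers $m,n\ge0$ with $m+n$ even and at most $2N-2$. The denominators $\Pi_j\Pi_{j+1}$ are positive throughout.

At fixed $\tau$ the channel number enters only through the weights $C$ and the range of the sums. The weights are bounded and tend to $1$ as $N\to\infty$. By dominated convergence, the thick-wire limit follows on setting $C=1$ and extending the sums to infinity. The density is then an explicit universal function of $z$ and $L/Nl$ throughout the crossover from weak to strong localization.

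The derivation has four steps. First, the DMPK equation is reduced to an equation in three variables. This step is due to Brouwer and Frahm [10], following Rejaei [6]. Second, the three variables are separated by an intertwining operator, a technique from the theory of deformed Calogero-Moser systems [11]. Explicit Legendre-function forms of radial $\sigma$-model eigenfunctions are given by Kurilov and Ostrovsky [12], and we claim no novelty for the eigenfunctions themselves. Third, the finite-$N$ initial condition is expanded in these eigenfunctions. This is the main step, and it assumes no completeness theorem. Fourth, the density is read off from the resolvent.

We begin with the DMPK equation in the form

$$
\partial_\tau\langle F\rangle=\langle\mathcal HF\rangle,\qquad
\mathcal H=J^{-1}\sum_n\partial_{z_n}J\,(z_n^2-1)\,\partial_{z_n},\qquad J=\prod_{n<n'}|z_n-z_{n'}|^\beta, \tag{8}
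$$

with all $z_n=1$ at $\tau=0$. It applies to any smooth symmetric $F$ for which $F$ and $\mathcal HF$ are bounded. For $u,v,w\ge1$ we choose

$$
F=\prod_{n=1}^N\Big(\frac{z_n+w}{\sqrt{R(u,v,-z_n)}}\Big)^{\eta},\qquad R(u,v,w)=u^2+v^2+w^2-2uvw-1, \tag{9}
$$

with $\eta=1$ for $\beta=1$ and $\eta=-2$ for $\beta=4$. We abbreviate $R=R(u,v,w)$, $\bar u=u^2-1$, $\bar v=v^2-1$, $\bar w=w^2-1$, and

$$
\alpha_1=u-vw,\quad\alpha_2=v-uw,\quad\alpha_3=w-uv,\qquad
X=\bar u\,\partial_u,\quad Y=\bar v\,\partial_v,\quad Z=\partial_w\,\bar w .
$$

Derivatives in operator products act on everything to their right. The commuting operators $\partial_uX$, $\partial_vY$, $\partial_wZ$ have eigenvalues $p,q,r$ on $P_m(u)P_n(v)P_j'(w)$. We denote them by the same letters $p,q,r$, so that $E$ and $\Pi_j$ also become operators.

Brouwer and Frahm proved [10, Eqs. (2.3)–(2.6)] that $\mathcal HF=\sigma\mathcal LF$, where $\sigma=\beta/2\eta$ and $\mathcal L$ is the radial Laplacian of the $\sigma$ model. In our variables,

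$$
\begin{aligned}
\mathcal L&=\omega^{-1}\big(\partial_u\,\omega\bar u\,\partial_u+\partial_v\,\omega\bar v\,\partial_v-\partial_w\,\omega\bar w\,\partial_w\big)=E+2-\frac4R\,V,\\
\omega&=\bar w/R^2,\qquad V=\alpha_1X+\alpha_2Y-\alpha_3(Z-2w).
\end{aligned}\tag{10}
$$

After division by $F$ their identity is rational, so it holds for all $u,v,w$. The average $\Phi=\langle F\rangle$ therefore satisfies

$$
\partial_\tau\Phi=\sigma\mathcal L\Phi,\qquad \Phi|_{\tau=0}=\chi^{\eta N},\qquad \chi=\frac{1+w}{u+v}. \tag{11}
$$

For later use we note that $V\chi=-R\chi$.

Although $\mathcal L$ is not elliptic, Eq. (11) determines $\Phi$. For $\beta=1$, $\Phi$ is a polynomial in $w$ with bounded coefficients. Consider the difference of two smooth solutions that are polynomial in $w$ and grow at most polynomially in $u,v$. The coefficient $f$ of its highest power $w^{j+1}$ obeys the ordinary heat equation
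$$\partial_\tau f=\tfrac12[p+q-j(j+1)]f$$
with zero initial value. It vanishes by the maximum principle. For $\beta=4$, $\Phi$ is a polynomial in $u,v$. Selecting the highest power of $u$, and then of $v$, gives $\partial_\tau f=(r-\text{const})f$, with the same conclusion.

We now separate the variables. Define

$$
b_1=q+r-p,\quad b_2=p+r-q,\quad b_3=r-p-q,\quad \Delta=rb_3-pb_1-qb_2,
$$

$$
\mathcal S=\tfrac12R\,\Delta+\alpha_1Xb_1+\alpha_2Yb_2+\alpha_3Zb_3+2XYZ. \tag{12}
$$

This operator satisfies

$$
[E,\mathcal S]+2\mathcal S=4\mathcal S',\qquad V\mathcal S=R\,\mathcal S', \tag{13}
$$

where

$$
\begin{aligned}
\mathcal S'={}&u\alpha_1(\Delta+pb_1)+v\alpha_2(\Delta+qb_2)-w\alpha_3\,rb_3\\
&+\alpha_1X(\tfrac12\Delta+b_1)+\alpha_2Y(\tfrac12\Delta+b_2)-\tfrac12\alpha_3Z\Delta-(w+uv)Zb_3\\
&+2uYZp+2vXZq-2wXYr .
\end{aligned}
$$

The first identity in Eq. (13) follows from $\bar u-u\alpha_1=\bar v-v\alpha_2=\bar w-w\alpha_3=uvw-1$ and the commutators

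$$
\begin{aligned}
[E,R]&=2(\bar u+\bar v-\bar w)+4(u\alpha_1+v\alpha_2)+4(\alpha_1X+\alpha_2Y-\alpha_3Z),\\
[E,\alpha_1X]&=2\alpha_1X+2(\bar u+u\alpha_1)p-2wXY+2vXZ,\\
[E,\alpha_2Y]&=2\alpha_2Y+2(\bar v+v\alpha_2)q-2wXY+2uYZ,\\
[E,\alpha_3Z]&=-(2\alpha_3+4uv+4w)Z-2(\bar w+w\alpha_3)r-2vXZ-2uYZ,\\
[E,XYZ]&=2uYZp+2vXZq-2wXYr-2XYZ .
\end{aligned}
$$

For the second identity one compares the coefficients of $1,X,Y,Z,XY,XZ,YZ$. The ingredients are $X^2=\bar up$, $Y^2=\bar vq$, $(Z-2w)Z=\bar wr$, and $\bar u\alpha_1=\alpha_2\alpha_3+uR$ with its permutations.

Eqs. (10) and (13) give $\mathcal L\mathcal S=\mathcal SE$. Hence $\mathcal L$ has the eigenfunctions

$$
\begin{aligned}
\Psi_{mnj}&=\mathcal S\,[P_m(u)P_n(v)P_j'(w)],\\
\Psi^0_m&=-\frac1{2p}\,\mathcal S\,\frac{P_m(u)P_m(v)}{1+w}=\alpha_3P_m(u)P_m(v)-\frac{\bar u\bar v}{p}P_m'(u)P_m'(v),
\end{aligned}\tag{14}
$$

with eigenvalues $E$ and $2p$. (The operator $r$ annihilates $1/(1+w)$.) They all vanish at $u=v=w=1$.

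We claim that the solution of Eq. (11) is, for $\beta=1$,

$$
\Phi=1+\frac\pi2\int\!dk\,\tanh^2(\pi k)\,C_0(k,k)\,e^{p\tau}\Psi_m^0+4\sum_{j=1}^{N-1}(2j+1)\iint\!d\mu\,d\mu'\,\frac{C_j\,e^{E\tau/2}}{\Pi_j\Pi_{j+1}}\Psi_{mnj}, \tag{15}
$$

and, for $\beta=4$,

$$
\Phi=1-4\sum_{m,n}(2m+1)(2n+1)\int\!d\mu\,\frac{C_{mn}\,e^{-E\tau}}{\Pi_j\Pi_{j+1}}\Psi_{mnj}. \tag{16}
$$

The weights decay exponentially in $k$ and $k'$, and $|P_{-1/2+ik}|\le1$ on $[1,\infty)$. Both expressions are therefore smooth solutions for $\tau\ge0$, in the class for which uniqueness was shown. Only the initial condition has to be proved.

For this purpose we need an operator that acts in the reverse direction. The operators $E$ and $\mathcal L$ are formally symmetric with respect to the weights $\bar w$ and $\omega$. The adjoint of $\mathcal L\mathcal S=\mathcal SE$ is thus $\mathcal T\mathcal L=E\,\mathcal T$, with

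$$
\mathcal T=\big(\tfrac12\Delta R-b_1\partial_u\bar u\,\alpha_1-b_2\partial_v\bar v\,\alpha_2-b_3Z\alpha_3-2\,\partial_u\bar u\,\partial_v\bar v\,Z\big)R^{-2}. \tag{17}
$$

Expanding in descending powers of $w$, one finds for any $f(u,v)$ and any complex $j$

$$
\mathcal S\,(w^{j-1}f)=\tfrac12w^{j+1}\Pi_{j+1}f+\cdots,\qquad
\mathcal T(w^{j+1}f)=\tfrac12w^{j-1}\Pi_jf+\cdots. \tag{18}
$$

We need two properties of $\mathcal T$. The first is

$$
\mathcal T\mathcal S=\tfrac14\Pi_j\Pi_{j+1}. \tag{19}
$$

The right-hand side is invariant under $j\to-1-j$, so it is a polynomial in $p,q,r$ and defines an operator. The difference of the two sides commutes with $E$. Apply this difference to the joint eigenfunction $u^mv^nw^{j-1}(1+\cdots)$ of $p,q,r$, a formal descending series, with $1,m,n,j$ rationally independent. Suppose the result is nonzero, and take its leading monomial, ordering first in $w$, then in $u$, then in $v$. Its exponents differ from $m,n,j-1$ by integers and give the same value of $E$. Rational independence forces these integers to vanish. But the coefficient of $w^{j-1}$ is zero by Eq. (18), a contradiction. The difference therefore annihilates all such series. A nonzero differential operator cannot do so, because its leading part produces a nonzero polynomial in $m,n,j$. This proves Eq. (19).

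The second property is that $\mathcal T$ preserves the product form of the initial condition. For all complex $M$,

$$
\mathcal T\chi^M=2M^2(M^2-1)\,\frac{(1+w)^{M-2}}{(u+v)^{M+2}}. \tag{20}
$$

After division by $\chi^M$ both sides are polynomials in $M$, so we may take $M$ to be an integer $\ge2$. For any $s$, $\mathcal L^s\chi^M$ is then the value at $z_n=1$ of $(2\mathcal H)^sF$, with $\beta=1$ and $N=M$. It is regular on $R=0$. By Eq. (17), $E^s\mathcal T\chi^M=\mathcal T\mathcal L^s\chi^M$ has a pole there of order at most $5$. On the other hand, $E$ raises the order of any such pole by $2$, since
$$\bar uR_u^2+\bar vR_v^2-\bar wR_w^2=4\alpha_1\alpha_2\alpha_3\not\equiv0\quad\text{on }R=0 .$$
Hence $\mathcal T\chi^M$ has no pole on $R=0$ and is a polynomial in $w$. (Pole counting of this kind is standard in the theory of Ref. [11].)

The degree of this polynomial is at most $M-2$, by Eq. (18). It is divisible by $(1+w)^{M-2}$, because $\mathcal T$ is quadratic in $r$, which lowers the order of a zero at $w=-1$ by at most one, while $Z$ does not lower it. Therefore
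$$\mathcal T\chi^M=\tfrac12(1+w)^{M-2}\,\Pi_{M-1}(u+v)^{-M}.$$
To evaluate the last factor we use the Mehler-Fock expansion [13], valid for $M>1$,

$$
(u+v)^{-M}=\frac{2^{M-3}}{\pi\,\Gamma(M)\Gamma(M-1)}\iint\!d\mu\,d\mu'\prod_{\pm,\pm}\Gamma\Big(\frac{M-1\pm ik\pm ik'}{2}\Big)P_{-\frac12+ik}(u)P_{-\frac12+ik'}(v). \tag{21}
$$

Multiplication by $\Pi_{M-1}/16$ raises the argument of each of the four Gamma functions by one. Thus $\Pi_{M-1}(u+v)^{-M}=4M^2(M^2-1)(u+v)^{-M-2}$, which proves Eq. (20).

We can now verify the initial condition for $\beta=1$. The idea is to replace $N$ in $\chi^N$ by a continuous parameter $M$, and to let $M$ decrease to $N$. Define the formal series

$$
\hat P_j(w)=\frac{\Gamma(2j+1)}{2^j\Gamma(j+1)^2}\,w^j\,{}_2F_1\big(-\tfrac j2,\tfrac{1-j}2;\tfrac12-j;w^{-2}\big),
$$

which reduces to $P_j$ for $j=0,1,2,\ldots$. One has

$$
(1+w)^{M-1}=2^{M-1}\Gamma(M)^2\sum_{j=M-1,M-2,\ldots}\frac{(2j+1)\,\hat P_j(w)}{\Gamma(M-j)\Gamma(M+j+1)} . \tag{22}
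$$

Indeed, at each order in $1/w$ this is an identity between rational functions of $M$, and for large integer $M$ it is the usual Legendre expansion. We insert the derivative of Eq. (22), and Eq. (21) with $M\to M+2$, into Eq. (20). The result is

$$
\mathcal T\chi^M=\sum_j(2j+1)\iint\!d\mu\,d\mu'\,C_j\,P_m(u)P_n(v)\hat P_j'(w), \tag{23}
$$

where $C_j$ is given by Eq. (5) with $N\to M$.

Consider the remainder after $N$ terms,

$$
U=\chi^M-4\sum_{j=M-N}^{M-1}(2j+1)\,\mathcal S\iint\!d\mu\,d\mu'\,\frac{C_j}{\Pi_j\Pi_{j+1}}P_m(u)P_n(v)\hat P_j'(w). \tag{24}
$$

We show that its first $N$ coefficients, those of $w^M,\ldots,w^{M-N+1}$, vanish. By Eqs. (19) and (23), the series $\mathcal TU$ starts at order $w^{M-N-2}$. If the leading term of $U$ were $w^{j+1}f(u,v)$ with $j\ge M-N$, then Eq. (18) would give $\Pi_jf=0$.

For large real $M$ this forces $f=0$. For an even function $g$ one has

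$$
\int\!d\mu\,g(k)P_{-\frac12+ik}(u)=\frac i\pi\int_{-\infty}^\infty\!k\,dk\,g(k)\,Q_{-\frac12+ik}(u). \tag{25}
$$

The Legendre function $Q_{-1/2+\nu}(u)$ is analytic for $\mathrm{Re}\,\nu>-\frac12$ and decays as $u^{-1/2-\nu}$. The integrands in Eq. (24) have no pole for $0\le\mathrm{Re}\,(ik)<j$. Shifting the contour of $k$ if $u\ge v$, and of $k'$ otherwise, shows that the double integrals and their derivatives are $O(\max(u,v)^{-(M-N)})$. Hence $f$ and its derivatives decay as a power that grows with $M$, and we may take the Mehler-Fock transform of $\Pi_jf=0$. It turns $\Pi_j$ into the positive factor $[j^2+(k+k')^2][j^2+(k-k')^2]$. So $f=0$.

The first $N$ coefficients of $U$ are meromorphic in $M$ for $\mathrm{Re}\,M>N$, so they vanish in that entire half plane. Now put $M=N+\epsilon$ and let $\epsilon\downarrow0$. The terms with $j\ge1+\epsilon$ tend, coefficient by coefficient, to the sum in Eq. (15) at $\tau=0$. The term $j=\epsilon$ enters the first $N$ coefficients only through its leading power $w^{1+\epsilon}$. Since $\hat P_\epsilon'\simeq\epsilon\,w^{\epsilon-1}$, Eq. (18) gives for its coefficient

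$$
2[1+o(1)]\iint\frac{d\mu\,d\mu'\;\epsilon\,C_\epsilon\,P_m(u)P_n(v)}{[\epsilon^2+(k+k')^2][\epsilon^2+(k-k')^2]}
\;\longrightarrow\;\frac\pi2\int\!dk\,\tanh^2(\pi k)\,C_0(k,k)P_m(u)P_m(v). \tag{26}
$$

This is precisely the coefficient of $w$ in the single integral of Eq. (15).

It follows that $\chi^N$ and the right-hand side of Eq. (15) at $\tau=0$, which are both polynomials in $w$, differ by a function $f(u,v)$. By Eq. (13) and $V\chi=-R\chi$, the function $Vf$ is divisible by $R$. Since $Vf$ is linear in $w$ and $R$ is quadratic, $Vf=0$. Its two coefficients give $uXf+vYf=0$ and $vXf+uYf=0$, so $f$ is constant. Evaluation at $u=v=w=1$ gives $f=0$. This proves Eq. (15).

We turn to $\beta=4$, for which $M=-2N$. The two expansions needed in Eq. (20) are now [13]

$$
\begin{aligned}
(1+w)^{-2N-1}&=\frac{2^{-2N}}{\Gamma(2N+1)^2}\int\!d\mu\,|\Gamma(2N+\tfrac12+ik)|^2P_{-\frac12+ik}(w),\\
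(u+v)^{2N-2}&=\frac{\pi\,\Gamma(2N-1)\Gamma(2N)}{2^{2N}}\sum_{m,n}\frac{(2m+1)(2n+1)P_m(u)P_n(v)}{\prod_{\pm,\pm}\Gamma\big(N+\frac12\pm\frac{2m+1}4\pm\frac{2n+1}4\big)} .
\end{aligned}\tag{27}
$$

They give

$$
\mathcal T\chi^{-2N}=-\sum_{m,n}(2m+1)(2n+1)\int\!d\mu\,C_{mn}P_m(u)P_n(v)P_j'(w). \tag{28}
$$

Let $U$ now be the difference between $\chi^{-2N}$ and the right-hand side of Eq. (16) at $\tau=0$. It is a polynomial in $u,v$ with coefficients smooth in $w\ge1$. It is invariant under $u\leftrightarrow v$ and under $(u,v)\to(-u,-v)$, and $VU$ is divisible by $R$. Moreover $\mathcal TU=0$, by Eqs. (19) and (28) and the case $M=0$ of Eq. (20). We show that $U$ is constant.

First, $U$ tends to a constant as $w\to\infty$. To see this, apply Eq. (25) and shift the contour to $\mathrm{Re}\,\nu=1$, where $\nu=ik$. The shifted integrals are $O(w^{-1/2})$. The only pole crossed is at $\nu=\frac12$, in the terms with $m=n$. By Eq. (18), the leading power of $w$ in the integrand is $w^{1/2-\nu}/\Pi_{\nu+1/2}$ times a regular factor. The lower powers give residues that vanish as $w\to\infty$. For $m=n$ one has $\Pi_1=-4m(m+1)$, so the leading power has a pole only for $m=n=0$. That pole is simple and contributes a constant. We subtract this constant from $U$, after which all coefficients of $U$ vanish at $w=\infty$.

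Suppose that $U\ne0$, and let $u^dv^{d'}f(w)$ be its leading term, ordering first in $u$. By the symmetries, $d-d'$ is even and nonnegative. At large $u$, Eq. (17) gives the second formula (18) with $w,p$ replaced by $u,r$. Thus $\mathcal TU=0$ implies

$$
[r-(d+d')(d+d'-1)]\,[r-(d-d'-1)(d-d'-2)]\,f=0. \tag{29}
$$

The eigenfunction of $r$ with eigenvalue $s(s+1)$ that is regular at $w=1$ is $P_s'(w)$ for $s\ge1$, and $1/(1+w)$ for $s=0$. If $d-d'\ge4$, then $f$ is a polynomial vanishing at infinity, so $f=0$. If $d-d'=2$, then $f=c/(1+w)$.

The two remaining cases, $d-d'=0$ and $2$, are excluded by the divisibility of $VU$ by $R$. For the part $H$ of $U$ of highest total degree in $u,v$, it implies

$$
\big[(u-vw)u^2\partial_u+(v-uw)v^2\partial_v+uv\,\bar w\,\partial_w\big]H=0\quad\text{on}\quad u^2+v^2=2uvw. \tag{30}
$$

If $d'=d$, then $H=(uv)^df$. Eq. (30) gives $f'=0$, so $f=0$. If $d'=d-2$, then
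$$H=(uv)^{d-2}[(u^2+v^2)f+uvf_0(w)],$$
and Eq. (30) gives $f_0'=-4f-2wf'$. Then $f_0\simeq-2c\ln w$ at large $w$, which requires $c=0$. In every case $f=0$, a contradiction. The original $U$ is therefore constant, and it vanishes at $u=v=w=1$. This proves Eq. (16).

The last step is to extract the density. At $v=1$, Eq. (9) reduces to $F=\prod_n[(z_n+w)/(z_n+u)]^\eta$. Hence

$$
W(y)\equiv\Big\langle\sum_n\frac1{z_n+y}\Big\rangle=\frac1\eta\,\partial_w\Phi\,\Big|_{v=1,\;u=w=y}. \tag{31}
$$

At $v=1$ one has $R=(u-w)^2$, $\alpha_1=-\alpha_3=u-w$, and $Y=0$. The derivative in Eq. (31) thus turns $\Psi_{mnj}$ into $-\psi(y)$ and $\Psi_m^0$ into $P_m(y)$. We obtain

$$
W=\frac\pi2\int\!dk\,\tanh^2(\pi k)\,C_0(k,k)e^{p\tau}P_m(y)-4\sum_{j=1}^{N-1}(2j+1)\iint\!d\mu\,d\mu'\,\frac{C_j\,e^{E\tau/2}\psi(y)}{\Pi_j\Pi_{j+1}}\quad(\beta=1), \tag{32}
$$

$$
W=-2\sum_{m,n}(2m+1)(2n+1)\int\!d\mu\,\frac{C_{mn}\,e^{-E\tau}\psi(y)}{\Pi_j\Pi_{j+1}}\quad(\beta=4). \tag{33}
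$$

For $\tau>0$ the Gaussian factors allow analytic continuation under the integrals to the $y$ plane cut along $y\le-1$, up to the cut itself. The jump across the cut follows from Mehler's formula

$$
P_{-\frac12+ik}(y)=\frac{\cosh\pi k}{\pi}\int_1^\infty\!dz\,\frac{P_{-\frac12+ik}(z)}{z+y}. \tag{34}
$$

The Legendre polynomial in $\psi$, evaluated at $y=-z$, contributes its parity $(-1)^j$ or $(-1)^m$. The singularity of $W$ at $y=-1$ is at most logarithmic, so there is no point mass at $z=1$. Stieltjes inversion of Eqs. (32) and (33) now yields Eqs. (4) and (6), which completes the derivation.

The result can be checked against known cases. For $N=1$ both formulas reduce to the single-channel solution
$$\rho=\int d\mu\,e^{-(k^2+1/4)\tau}P_{-1/2+ik}(z).$$
For $N\to\infty$ the mean conductance $\langle G\rangle=(4e^2/h)\,W(1)$, with $\psi(1)=rE$, reproduces the formula of Ref. [9] for $\beta=1$ and Eq. (5.8) of Ref. [10] for $\beta=4$.

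The connection with weak localization is seen most quickly from a formal expansion of Eq. (11), which plays no role in the proof. Put $(u,v,w)=(\cosh\theta_1,\cosh\theta_2,\cosh\theta_3)$ and $\mathcal J=\sinh\theta_1\sinh\theta_2\sinh^3\theta_3/R^2$. Let $\mathcal J_0$ be the leading form of $\mathcal J$ at small angles. For $N=\infty$ and small $\tau$, the short-time solution
$$\Phi\simeq(\mathcal J_0/\mathcal J)^{1/2}\exp[-(\theta_1^2+\theta_2^2-\theta_3^2)/4\sigma\tau]$$
gives

$$
W(\cosh\theta)\simeq\frac{\theta}{\beta\tau\sinh\theta}+\Big(1-\frac2\beta\Big)\frac{\coth\theta-1/\theta}{2\sinh\theta}. \tag{35}
$$

The first term is the classical value, and the second is Eq. (1) for $a=1/(z+\cosh\theta)$. Eqs. (32) and (33) replace these two terms by the exact function.

The opposite limit $\tau\to\infty$ follows directly from Eqs. (4) and (6). The single integral dominates for $\beta=1$, and the term $m=n=0$ for $\beta=4$. Laplace's method at $k=0$ gives

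$$
\rho(z)\simeq c_\beta\,\tau^{-3/2}e^{-\tau/4}P_{-1/2}(z),\qquad c_1=\tfrac18\pi^{5/2}C_0(0,0),\quad c_4=\tfrac89\pi^{1/2}C_{00}(0). \tag{36}
$$

Eqs. (32)–(34) show that the same asymptotic formula holds after integration against $1/(1+z)$. By Scheffé's lemma it may then be integrated against any measurable $a$ with $a(T)/T$ bounded. The ratio $\langle A\rangle/\langle G\rangle$ therefore tends to its single-channel limit for both $\beta$ and every $N$.

As an application we return to the example of Ref. [1], a disordered wire attached to a superconductor in zero magnetic field ($\beta=1$). Its conductance is [14]
$$G_{\rm NS}=\frac{4e^2}{h}\sum_n\frac{T_n^2}{(2-T_n)^2}=\frac{4e^2}{h}\sum_nz_n^{-2},$$
so that $\langle G_{\rm NS}\rangle=-(4e^2/h)\,W'(0)$. The derivative of Eq. (32) contains

$$
\begin{gathered}
\psi'(0)=[q(p+r)-(p-r)^2]\,P_m(0)P_j'(0)+2qr\,P_m'(0)P_j(0),\\
P_m(0)=\frac{\sqrt\pi}{\Gamma(\frac{1-m}2)\Gamma(1+\frac m2)},\qquad P_m'(0)=\frac{-2\sqrt\pi}{\Gamma(-\frac m2)\Gamma(\frac{1+m}2)} .
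\end{gathered}\tag{37}
$$

This expresses $\langle G_{\rm NS}\rangle$ for all $N$ and $L$ through integrals of Gamma functions. The ratio $\langle G_{\rm NS}\rangle/\langle G\rangle$ is close to $1$ in the metallic regime and tends to $2\sqrt\pi/\Gamma(\frac14)^2\approx0.27$ in the localized regime.

To summarize, we have derived the exact density of transmission eigenvalues from the DMPK equation in the two symmetry classes that exhibit weak localization. It gives the average of any linear statistic, for any number of channels, from the ballistic through the metallic to the localized regime. The number of integrations does not grow with $N$.

---

[1] C. W. J. Beenakker, Phys. Rev. B **49**, 2205 (1994); cond-mat/9310067.

[2] A. M. S. Macêdo and J. T. Chalker, Phys. Rev. B **49**, 4695 (1994); Yu. V. Nazarov, Phys. Rev. B **52**, 4720 (1995).

[3] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

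[4] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993).

[5] K. Frahm, Phys. Rev. Lett. **74**, 4706 (1995).

[6] B. Rejaei, Phys. Rev. B **53**, R13235 (1996).

[7] D. Wang and T. Wolfs, arXiv:2610.27532.

[8] M. Caselle, Phys. Rev. Lett. **74**, 2776 (1995).

[9] M. R. Zirnbauer, Phys. Rev. Lett. **69**, 1584 (1992); A. D. Mirlin, A. Müller-Groeling, and M. R. Zirnbauer, Ann. Phys. (N.Y.) **236**, 325 (1994). The denominator $\Pi_j\Pi_{j+1}$ and the one-parameter ("subsidiary") series for $\beta=1$ already appear in their conductance formulas.

[10] P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996); cond-mat/9508056.

[11] O. A. Chalykh, M. V. Feigin, and A. P. Veselov, Commun. Math. Phys. **206**, 533 (1999); A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. **245**, 249 (2004).

[12] M. S. Kurilov and P. M. Ostrovsky, arXiv:2512.18717, Appendix C.

[13] Eq. (21) and the first line of Eq. (27) follow from the Mehler-Fock inversion formula. One writes the power as a Laplace integral, uses $\int_1^\infty e^{-tu}P_{-1/2+ik}(u)\,du=(2/\pi t)^{1/2}K_{ik}(t)$, and applies the tabulated Mellin transforms of $K_{ik}K_{ik'}$ and $e^{-t}K_{ik}$. The second line of Eq. (27) follows from $e^{tu}=\sum_m(2m+1)(\pi/2t)^{1/2}I_{m+1/2}(t)P_m(u)$ and the power series of $I_{m+1/2}I_{n+1/2}$. See I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, and the *NIST Digital Library of Mathematical Functions*, Chaps. 10 and 14.

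[14] C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992).
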